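\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Cohn-Vossen formula in dimension three]
{A short proof of the Cohn-Vossen formula for nonnegatively curved
three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Xu recently proved that, on a complete noncompact three-manifold
of nonnegative sectional curvature, the integral of scalar curvature
over a ball of radius $r$ is $8\pi(\chi(M)-V)r+o(r)$, where $V$ is the
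asymptotic volume ratio. We give a short proof. Its core is the
Gauss--Bonnet theorem and two integrations by parts, on a single
annulus, with the tensor $(\Delta f)g-\nabla^2f$ of a smoothed Busemann
function $f$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a complete, connected, noncompact Riemannian
three-manifold without boundary, with sectional curvature $\sec\ge0$.
It need not be orientable. Let $S$ be its scalar curvature, fix any
$p\in M$, and put
\[
 \rho=d(p,\cdot),\qquad I(r)=\int_{B_p(r)}S,\qquad
 V=\lim_{r\to\infty}\frac{\Vol B_p(r)}{\frac43\pi r^3}\in[0,1].
\]
The last limit exists by Bishop--Gromov comparison.

\begin{theorem*}[Hu {\cite[Theorem 1.1]{Hu}}; Xu {\cite[Theorem 4.2]{Xu}}]
One has
\begin{equation}\label{main}
 \lim_{r\to\infty}\frac{I(r)}r=8\pi\bigl(\chi(M)-V\bigr).
\end{equation}
Moreover, $M$ has one or two ends, and the following hold.
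\begin{enumerate}
\item[(i)] If $M$ has one end, then $\chi(M)\in\{0,1\}$, so the limit
is at most $8\pi(1-V)$.
\item[(ii)] If $M$ has two ends, then $M$ is isometric to $N\times\R$
for a closed connected surface $N$ of nonnegative curvature, and the
limit is $2\int_NS_N=8\pi\chi(N)\le16\pi$.
\end{enumerate}
The bound in \textup{(i)} is attained for every $V\in[0,1]$, and the
bound in \textup{(ii)} is attained.
\end{theorem*}

\subsection*{Previous results}
Petrunin \cite{Pet} proved that $I(r)/r$ is bounded. Under $\Ric\ge0$,
Xu \cite{XuPole} obtained the limit $8\pi(1-V)$ for manifolds with a
pole. Without the pole, $\Ric\ge0$ does not even imply boundedness
\cite{HZ,XuCollapse}. For metrics on $\R^3$ with $\sec\ge0$ and
$\limsup I(r)/r<8\pi$, Chan, Lee and Li \cite{CLL} obtained the value
$8\pi(1-V)$ from Bujalo's inequality for convex bodies and Green
function asymptotics.

The two proofs of \eqref{main} follow curvature integrals along the
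level surfaces of a smoothed Busemann function. Hu \cite{Hu} also
smooths $\rho$ and compares the two smoothings. He then finds the area
asymptotics of individual levels, proves that the negative curvature
errors are integrable over the end, bounds the extrinsic Gauss
curvature by a determinant comparison and a Bochner formula on each
level, and concludes with two averaging arguments. Xu's proof, as
outlined in the introduction of \cite{Xu}, first obtains a limit for a
level integral from a differential inequality with integrable errors.
It then identifies the volume term and removes the normal Ricci term.
That argument also gives existence of the limit in higher dimensions,
which is not considered here.

\subsection*{What is new}
The contribution of this note is the proof. Let $f$ be a smoothed
Busemann function, let $\nu=\nabla f/|\nabla f|$, and let
\[
 T=(\Delta f)g-\nabla^2f.
\]
This tensor is almost nonnegative, and its divergence is exactly
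$-\Ric(\nabla f)$. Pairing it with the inequality
$\nabla^2(\rho^2/2)\le g$ therefore bounds the integral of
$\Ric(\nabla f,\nabla\rho)$ by terms that are \emph{linear} in
$\nabla^2f$. Volume growth alone determines these terms, and they
cancel. So on a large annulus the integral of $\Ric(\nu,\nu)$ can be
absorbed into that of $S$, before anything is known about the latter
(Step~2 in Section~\ref{sec:core}). Gauss--Bonnet then gives
boundedness, convergence and the value of the limit at once.

All the estimates take place at one scale, and the errors need only
tend to zero. The proof uses no monotonicity formula, no integrability
of errors over the end, no area asymptotics for individual levels, and
no upper estimate for their extrinsic Gauss curvature. It uses neither
Petrunin's bound nor the soul theorem. Formula \eqref{main} is proved
in the same way for one or two ends, and for $V=0$ or $V>0$.

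Several ideas are borrowed. Gauss--Bonnet on Busemann levels is used in
\cite{CLL,Hu,Xu}, and a function as in Lemma~\ref{lem:f} appears in
\cite{Hu,Xu}. Identity \eqref{gauss} is a form of the Bochner formula
used in \cite{Pet}. Xu \cite{Xu} tests weak Hessian comparison against
a nonnegative tensor on the levels to derive his differential
inequality. Lebedeva and Petrunin \cite{LP} control curvature by two
convex functions with almost opposite gradients. No result of these
papers is assumed below.

\section{Classical tools}

We identify symmetric two-tensors with endomorphisms and use the
operator norm. For a continuous function $h$ and a constant $\lambda$,
the inequality $\nabla^2h\ge\lambda g$ means that
$h(\sigma(s))-\lambda s^2/2$ is convex for every unit-speed geodesic
$\sigma$. Besides Gauss--Bonnet and the splitting theorem \cite{CG71},
we use three standard facts.

\begin{enumerate}
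\item[(A)] \emph{Toponogov comparison} \cite{CE}. One has
$\nabla^2(-\rho^2/2)\ge-g$. If two unit-speed minimizing geodesics
$\sigma,\gamma:[0,t]\to M$ leave $p$ at angle $\theta$, then
$d(\sigma(t),\gamma(t))\le\theta t$.

\item[(B)] \emph{Busemann functions} \cite{CG72}. For each ray
$\gamma$, the function
$b_\gamma=\lim_{t\to\infty}\bigl(t-d(\cdot,\gamma(t))\bigr)$ is convex
and $1$-Lipschitz.

\item[(C)] \emph{Greene--Wu smoothing}
\cite[Propositions 2.2 and 2.3]{GW}. Suppose $\nabla^2h\ge\lambda g$,
and let $\delta$ be a positive continuous function. Then there is a
smooth $f$ with $|f-h|<\delta$ and $\nabla^2f\ge(\lambda-\delta)g$.
If each point has a neighbourhood on which $h$ has Lipschitz constant
less than $1$, one can also arrange $|\nabla f|\le1$.
\end{enumerate}

We use the first part of (A) in its usual weak form: for every smooth,
compactly supported symmetric tensor $P\ge0$,
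\begin{equation}\label{hess}
 -\int_M\langle\diver P,\rho\nabla\rho\rangle\le\int_M\tr P.
\end{equation}
Indeed, (A) and (C) give smooth $u_j\to\rho^2/2$ uniformly with
$\nabla^2u_j\le(1+\frac1j)g$. Then
$\int u_j\diver\diver P=\int\langle\nabla^2u_j,P\rangle
\le(1+\frac1j)\int\tr P$. Let $j\to\infty$ and integrate by parts once.

At a cut point, $\nabla\rho$ denotes the final velocity of any
unit-speed minimizing geodesic from $p$. The choice does not affect
integrals.

\section{The function $f$ and the tensor $T$}

\begin{lemma}\label{lem:f}
There is a smooth function $f$ on $M$ with
$\nabla^2f\ge-(1+\rho)^{-3}g$ such that $f/\rho\to1$ and
$|\nabla f-\nabla\rho|\to0$ uniformly as $\rho\to\infty$.
\end{lemma}

\begin{proof}
Let $b=\sup_\gamma b_\gamma$, over all rays from $p$. It is convex and
$1$-Lipschitz, and $b\le\rho$. Suppose $t_i=\rho(x_i)\to\infty$. Along
a subsequence, minimizing geodesics from $p$ to $x_i$ converge to a ray
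$\gamma$, making angles $\theta_i\to0$ with it. By (A),
$b(x_i)\ge t_i-d(x_i,\gamma(t_i))\ge(1-\theta_i)t_i$. Hence
$b/\rho\to1$.

The function $h=\log(1+e^b)$ is convex and has local Lipschitz
constants less than $1$. Apply (C) with $\delta=(1+\rho)^{-3}$. This
gives $f$ with the required Hessian bound, with $|\nabla f|\le1$, and
with $f/\rho\to1$. Along a minimizing geodesic $\sigma$ from $p$ to
$x$,
\[
 \rho\,\langle\nabla f,\nabla\rho\rangle(x)
 =f(x)-f(p)+\int_0^{\rho(x)}s\,(f\circ\sigma)''(s)\,ds
 \ge f(x)-f(p)-\tfrac12 .
\]
Thus $|\nabla f-\nabla\rho|^2\le2-2\langle\nabla f,\nabla\rho\rangle
\to0$.
\end{proof}

In particular, $f$ is proper and bounded below, and $|\nabla f|\to1$.
Put $\Sigma_t=\{f=t\}$. For large $t$, the flow of
$\nabla f/|\nabla f|^2$ identifies $\{f\ge t\}$ with
$\Sigma_t\times[t,\infty)$. So the ends of $M$ correspond to the
components of $\Sigma_t$, and $M$ deformation retracts onto the compact
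manifold $\{f\le t\}$. The double of the latter is a closed
three-manifold, so its Euler characteristic is zero. Therefore
\begin{equation}\label{euler}
 \chi(\Sigma_t)=2\chi(M)\qquad\text{for all large }t.
\end{equation}

Where $q=|\nabla f|$ is positive, put $\nu=\nabla f/q$. The levels of
$f$ have second fundamental form $q^{-1}\nabla^2f|_{\nu^\perp}$,
principal curvatures $\kappa_1,\kappa_2$, mean curvature
$H=\kappa_1+\kappa_2=\diver\nu$, and intrinsic Gauss curvature
$K=\sec(\nu^\perp)+\kappa_1\kappa_2$.

\begin{lemma}\label{lem:T}
The tensor $T=(\Delta f)g-\nabla^2f$ satisfies
\begin{gather}
 \tr T=2\Delta f,\qquad T(\nu,\nu)=qH,\qquad
 \diver T=-\Ric(\nabla f),\label{T}\\
 S-\Ric(\nu,\nu)=2K-\diver\bigl(q^{-2}\,T\nabla f\bigr).\label{gauss}
\end{gather}
\end{lemma}

\begin{proof}
The first two identities are immediate. The third is the commutation
formula $\diver\nabla^2f=\nabla\Delta f+\Ric(\nabla f)$. Write
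$A=\nabla^2f$. Since $\nabla q=A\nu$,
\[
 \diver\bigl(q^{-2}\,T\nabla f\bigr)
 =-\Ric(\nu,\nu)
  +q^{-2}\bigl(\langle T,A\rangle-2\langle T\nu,A\nu\rangle\bigr).
\]
In an orthonormal basis with $e_3=\nu$, put
$m_{ij}=A_{ii}A_{jj}-A_{ij}^2$. Then
$\langle T,A\rangle=2(m_{12}+m_{13}+m_{23})$ and
$\langle T\nu,A\nu\rangle=m_{13}+m_{23}$. So the last term above is
$2q^{-2}m_{12}=2\kappa_1\kappa_2=2K-S+2\Ric(\nu,\nu)$, which gives
\eqref{gauss}.
\end{proof}

\section{The formula on an annulus}\label{sec:core}

Put $L=8\pi(\chi(M)-V)$. Integrals written with $dt$ are over
$(0,\infty)$. Other unmarked integrals are over $M$, with respect to
volume.

\begin{proposition}\label{prop}
For every nonnegative $\psi\in C_c^\infty(0,\infty)$,
\[
 \lim_{r\to\infty}\frac1r\int\psi(f/r)\,S=L\int\psi\,dt.
\]
\end{proposition}

\begin{proof}
Replace $g,f,\rho$ by $r^{-2}g,\ f/r,\ \rho/r$, and let all notation
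refer to the rescaled objects. Set
\[
 X=\int\psi(f)\,S,\qquad Y=\int\psi(f)\Ric(\nu,\nu),\qquad \eps=1/r.
\]
We must show that $X\to L\int\psi\,dt$ as $r\to\infty$.

The Hessian bound of Lemma~\ref{lem:f} now gives
$\nabla^2f\ge-r^{-2}\rho^{-3}g$. Hence on any slab
$\Omega=\{\alpha\le f\le\beta\}$ with $0<\alpha<\beta$ fixed, we have,
uniformly and for large $r$,
\begin{equation}\label{slab}
 \rho=f+o(1),\quad q=1+o(1),\quad \nabla\rho=\nu+o(1),\quad
 \nabla^2f\ge-\eps g,\quad \kappa_i\ge-\eps .
\end{equation}

\smallskip\noindent
\emph{Step 1: terms linear in the Hessian.}
Lemma~\ref{lem:f} and the definition of $V$ give
$\Vol\{f\le t\}\to\frac43\pi Vt^3$ for each $t>0$. Thus
$\int\varphi(f)\to4\pi V\int t^2\varphi\,dt$ for every
$\varphi\in C_c^\infty(0,\infty)$. By the divergence theorem,
$\int\varphi(f)\Delta f=-\int\varphi'(f)q^2$ and
$\int\varphi(f)H=-\int\varphi'(f)q$. Both therefore tend to
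$-4\pi V\int t^2\varphi'\,dt$. That is,
\begin{equation}\label{linear}
 \lim_{r\to\infty}\int\varphi(f)\,\Delta f
 =\lim_{r\to\infty}\int\varphi(f)\,H
 =8\pi V\int t\varphi\,dt .
\end{equation}
The nonnegative tensor $\nabla^2f+\eps g$ has norm at most its trace,
so $|\nabla^2f|\le\Delta f+4\eps$. Taking $\varphi\ge0$ equal to $1$ on
$[\alpha,\beta]$ in \eqref{linear}, we get
$\int_\Omega|\nabla^2f|=O(1)$, and hence
\begin{equation}\label{L1}
 \int_\Omega\bigl(1+|T|+|H|\bigr)=O(1).
\end{equation}

\smallskip\noindent
\emph{Step 2: the radial Ricci curvature.}
Let $\varphi(t)=\psi(t)/t$. Each eigenvalue of $T$ is a sum of two
eigenvalues of $\nabla^2f$, so $P=\varphi(f)(T+2\eps g)$ is
nonnegative. Since $\eps$ is a constant, \eqref{T} gives
\[
 \diver P=\varphi'(f)(T+2\eps g)\nabla f-\varphi(f)\Ric(\nabla f).
\]
Thus \eqref{hess} reads
\begin{equation}\label{key}
 \int\varphi(f)\Ric(\nabla f,\rho\nabla\rho)
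 \le\int\varphi(f)(2\Delta f+6\eps)
   +\int\varphi'(f)\,(T+2\eps g)(\nabla f,\rho\nabla\rho).
\end{equation}
By \eqref{T} and \eqref{slab},
$(T+2\eps g)(\nabla f,\rho\nabla\rho)=fH+o(1)(1+|T|)$. So by
\eqref{L1} and \eqref{linear}, the right side of \eqref{key} is
\[
 2\int\varphi(f)\,\Delta f+\int f\varphi'(f)\,H+o(1)
 \;\longrightarrow\;
 8\pi V\int\bigl(2t\varphi+t^2\varphi'\bigr)\,dt
 =8\pi V\int(t^2\varphi)'\,dt=0 .
\]
On the left side, $\nabla f$ and $(\rho/f)\nabla\rho$ are both
$\nu+o(1)$, and $0\le\Ric\le Sg$. So the integrand is
$\psi(f)\bigl(\Ric(\nu,\nu)+o(1)S\bigr)$. We conclude that
\begin{equation}\label{Y}
 0\le Y\le o(1)\,(1+X).
\end{equation}

\smallskip\noindent
\emph{Step 3: Gauss--Bonnet.}
Multiply \eqref{gauss} by $\psi(f)$, integrate by parts, and use
$T(\nu,\nu)=qH$:
\begin{equation}\label{XY}
 X-Y=2\int\psi(f)\,K+\int\psi'(f)\,qH .
\end{equation}
By \eqref{L1} and \eqref{linear}, the last integral tends to
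$8\pi V\int t\psi'\,dt=-8\pi V\int\psi\,dt$. For large $r$, the coarea
formula, Gauss--Bonnet and \eqref{euler} give
\[
 \int\psi(f)\,qK=\int\psi(t)\Bigl(\int_{\Sigma_t}K\Bigr)dt
 =4\pi\chi(M)\int\psi\,dt .
\]
To remove the factor $q$, consider
\[
 \widetilde K=K+\eps H+\eps^2
 =\sec(\nu^\perp)+(\kappa_1+\eps)(\kappa_2+\eps)\ge0 .
\]
By \eqref{L1}, $\int_\Omega|\widetilde K-K|=o(1)$. Since
$\widetilde K\ge0$ and $q=1+o(1)$,
\[
 \int\psi(f)\,K=(1+o(1))\int\psi(f)\,q\widetilde K+o(1)
 \;\longrightarrow\;4\pi\chi(M)\int\psi\,dt .
\]
Hence \eqref{XY} shows that $X-Y\to L\int\psi\,dt$. As $X$ is finite
for each $r$, this and \eqref{Y} imply that $X$ is bounded. Then
$Y\to0$ by \eqref{Y}, and so $X\to L\int\psi\,dt$.
\end{proof}

\section{Proof of the theorem}

We return to the original metric.

\subsection*{The limit}
Choose $\psi_\pm\in C_c^\infty(0,\infty)$ with values in $[0,1]$, such
that $\psi_-$ is supported in $(\frac12,1)$ and $\psi_+=1$ near
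$[\frac12,1]$. Both integrals $\int\psi_\pm\,dt$ can be made
arbitrarily close to $\frac12$. Since $f/\rho\to1$, for large $r$ we
have
\[
 \psi_-(f/r)\le\mathbf 1_{\{r/2\le\rho<r\}}\le\psi_+(f/r).
\]
As $S\ge0$, Proposition~\ref{prop} shows that
$a(r)=\bigl(I(r)-I(r/2)\bigr)/r$ tends to $L/2$. Also $I(r)=O(r^3)$ as
$r\to0$, so $a$ is bounded on $(0,\infty)$. By dominated convergence,
\[
 \frac{I(r)}r=\sum_{k=0}^\infty2^{-k}a(2^{-k}r)\longrightarrow L .
\]
This proves \eqref{main}.

\subsection*{One end}
Here $\Sigma_t$ is a closed connected surface for large $t$, so
$\chi(M)\le1$ by \eqref{euler}. Since $S\ge0$, \eqref{main} gives
$\chi(M)\ge V\ge0$. This proves (i).

\subsection*{More than one end}
Here $M$ contains a line, so $M=N\times\R$ by the splitting theorem,
with $N$ connected and nonnegatively curved. The surface $N$ is
compact, since otherwise the product would have one end. Thus $M$ has
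exactly two ends, $V=0$, and $\chi(M)=\chi(N)\le2$. Now (ii) follows
from \eqref{main} and $\int_NS_N=4\pi\chi(N)$.

\subsection*{Sharpness}
The round cylinder $\mathbb S^2\times\R$ attains $16\pi$. Given
$v\in[0,1]$, choose a smooth concave function $F$ on $[0,\infty)$ with
$F(s)=s$ near $0$ and $F'(s)=\sqrt v$ for large $s$. The metric
$ds^2+F(s)^2g_{\mathbb S^2}$ on $\R^3$ is smooth and complete. Its
sectional curvatures lie between $-F''/F$ and $(1-F'^2)/F^2$, which are
both nonnegative. It has one end, $\chi=1$ and $V=v$, so by
\eqref{main} its limit is $8\pi(1-v)$. \qed

\end{document}
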